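\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Volume convexification of $L_p$-sums]{Volume convexification of $L_p$-sums:\\ a linear threshold and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_k$ be the volume of the $k$th $L_p$-average of a compact set $A\subset\R^n$. For $1<p<\infty$, Fradelizi, Manui, Meyer, Szusterman, and Zvavitch proved that $V_k$ converges to the volume of $\conv(0,A)$, and that it is monotone once $k$ is about $n^2$. We prove that $V_l\ge V_k$ whenever $l\ge 3k+27n$, for every compact set and every $1\le p<\infty$, and that the linear dependence on $n$ is optimal. For consecutive terms, we lower the threshold to about $n^2/2$ and show that it is at least linear. We also find the optimal rate of convergence, with its constant. Apart from an explicit term that vanishes when $0\in\conv(A)$, this rate is $k^{-2}\log k$, where $k^{-1}$ was known.
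\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $1/p+1/q=1$. Firey's addition \cite{F}, as extended to nonconvex sets by Lutwak, Yang, and Zhang \cite{LYZ}, associates with a nonempty compact set $A\subset\R^n$ the $k$-fold sum
\[
A^{\oplus_pk}:=\Big\{\sum_{j=1}^k\lambda_ja_j:\ a_j\in A,\ \lambda_j\ge0,\ \|\lambda\|_q=1\Big\}.
\]
For $p=1$, this symbol denotes the Minkowski sum $A+\dots+A$. Throughout the paper, $|\cdot|$ is Lebesgue measure and
\[
V_k:=\big|k^{-1/p}A^{\oplus_pk}\big|,\qquad
K:=\begin{cases}\conv(0,A),&p>1,\\ \conv(A),&p=1.\end{cases}
\]

Minkowski averages tend to $K$ in the Hausdorff metric \cite{St,EG}. Bobkov, Madiman, and Wang \cite{BMW} conjectured that their volumes are nondecreasing, and this is false for $n\ge12$ \cite{FMMZ}. Fradelizi, L\'angi, and Zvavitch \cite{FLZ} showed that it is true for starshaped sets when $k\ge(n-1)(n-2)$.

The case $1<p<\infty$ was recently treated by Fradelizi, Manui, Meyer, Szusterman, and Zvavitch \cite{FMMSZ}. For every compact set, they proved that
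\begin{equation}\label{eq:known}
|K|-V_k=O\big(k^{-\min\{1,n/p\}}\big),\qquad V_{k+1}\ge V_k\ \text{ for }k\ge\max\{n,(n-1)(n-2)\},
\end{equation}
and that the error is $O(k^{-1})$ if $0\in\conv(A)$. We improve both parts of \eqref{eq:known}.

\subsection{Monotonicity}
The inequality $V_l\ge V_k$ is trivial when $k$ divides $l$. For general pairs, \eqref{eq:known} gives nothing until $l$ is of order $n^2$. Our first theorem applies as soon as $l$ is of order $n$.

\begin{theorem}\label{thm:linear}
Let $1\le p<\infty$ and let $A\subset\R^n$ be a nonempty compact set. Then $V_l\ge V_k$ whenever
\[
l\ge 3k+27n.
\]
If $k\ge8n$, it is enough that $l\ge 2k+7\sqrt{nk}$.
\end{theorem}

Nothing is assumed about the shape of $A$, even for $p=1$. The term $27n$ cannot be replaced by $o(n)$, whatever constant is put in place of $3$.

\begin{theorem}\label{thm:lower}
For every $R\ge1$ there is $c>0$ with the following property. For all sufficiently large $n$, there exist a compact starshaped set $A\subset\R^n$ and integers $k\ge cn$ and $l\ge Rk$ such that $V_l<V_k$ for every $1\le p<\infty$.
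\end{theorem}

In particular, $V_{j+1}<V_j$ for some $j\ge cn$. The earlier counterexamples occur at steps of order at most $n/\log n$ for $p=1$ \cite[Theorem 3.4]{FMMZ}, and at the second step for $p>1$ \cite{FMMSZ}. In the positive direction, we have the following result for consecutive terms. It improves \eqref{eq:known} for every $n\ge4$.

\begin{theorem}\label{thm:consecutive}
Let $n\ge2$, $1<p<\infty$, and let $A\subset\R^n$ be a nonempty compact set. If $k\ge\max\{n,\binom n2-1\}$, then $V_{k+1}\ge V_k$. The inequality is strict unless $V_k=|K|$.
\end{theorem}

The natural conjecture is that $V_{k+1}\ge V_k$ for all $k\ge Cn$ when $p>1$. We do not prove this. For consecutive terms, our results only place the threshold between $cn$ and $n^2/2$. Remark \ref{rem:limit} shows that the factor $2$ in Theorem \ref{thm:linear} and the order $n^2/2$ in Theorem \ref{thm:consecutive} are the best that our method can give.

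\subsection{Rate of convergence}
Call a set starshaped if it is starshaped at the origin, and put $A^*:=\bigcup_{a\in A}[0,a]$. For $p>1$, the set
\[
H:=(A^*)^{\oplus_pk}\setminus A^{\oplus_pk}
\]
is the same for all $k\ge n+1$, and it is empty if $0\in\conv(A)$ (see Fact \ref{fact:hole}).

\begin{theorem}\label{thm:rate}
Let $n\ge2$, $1<p<\infty$, and $\gamma:=\frac{n^2(n-1)}{24(p-1)}$. For every nonempty compact set $A\subset\R^n$ and every $k\ge12n$,
\[
|K|-V_k=\frac{|H|}{k^{n/p}}+R_k,\qquad 0\le R_k\le\gamma\,\frac{\log(k/n)+C_p}{k^2}\,|K|,
\]
where $C_p$ depends only on $p$. The rate and the constant are optimal: for $A=\{e_1,\dots,e_n\}$ and for $A=\{0,e_1,\dots,e_n\}$,
\[
R_k=\gamma\,\frac{\log k}{k^2}\,|K|+O(k^{-2})\qquad\text{as }k\to\infty.
\]
\end{theorem}

Thus, if $0\in\conv(A)$, then $O_p(n^{3/2}\sqrt{\log n})$ summands fill $99\%$ of $K$. Minkowski sums are slower. For $p=1$ and $A=\bigcup_i[0,e_i]$, one has $V_k/|K|=\prod_{j<n}(1-j/k)$, so the rate is $k^{-1}$ and order $n^2$ summands are needed.

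\subsection{Related research}
The reduction to simplices and Lemma \ref{lem:shadow} come from \cite{FLZ}. Theorem \ref{thm:consecutive} follows the arguments of \cite{FLZ,FMMSZ}, with a more careful final estimate. A similar reduction was used by van Hintum, Spink, and Tiba \cite{HST} to compare a function with its iterated sup-convolutions.

The new ingredient in Theorem \ref{thm:linear} is Proposition \ref{prop:simplex}, a Brunn--Minkowski inequality modulo a lattice. Its proof inserts Raikov's inequality into the usual inductive proof of the Pr\'ekopa--Leindler inequality \cite{G}. The sets in Theorem \ref{thm:lower} are those of \cite{FMMZ}, taken with many blocks of bounded dimension. Theorem \ref{thm:rate} rests on rounding a random probability vector. A loss of the same order appears for uniform quantization in relative entropy in the work of Adler, Tang, and Polyanskiy \cite{ATP}.

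\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$ and order vectors coordinatewise. Let
\[
B:=\bigcup_{i=1}^n[0,e_i],\qquad \Delta:=\conv(B).
\]
We always assume that $|K|>0$, since otherwise all volumes vanish. We use two known results.

\begin{fact}[{\cite[Section 3.3]{FMMSZ}}]\label{fact:hole}
Let $1<p<\infty$ and $H_k:=(A^*)^{\oplus_pk}\setminus A^{\oplus_pk}$. Then $H_k=H_{n+1}\subset H_n$ for all $k\ge n+1$. If $0\in\conv(A)$, then $H_{n+1}=\emptyset$.
\end{fact}

\begin{fact}[Raikov \cite{R}, see also \cite{Kn}]\label{fact:raikov}
If $X,Y\subset\R/\Z$ are nonempty compact sets, then $|X+Y|\ge\min\{1,|X|+|Y|\}$.
\end{fact}

Set $Z_k:=k^{1/q}(A^*)^{\oplus_pk}$ if $p>1$, and $Z_k:=A^{\oplus_1k}$ if $p=1$. These compact sets satisfy
\begin{equation}\label{eq:super}
Z_a+Z_b\subset Z_{a+b},\qquad Z_k\subset kK,\qquad K=\conv(Z_1).
\end{equation}
Indeed, for $p>1$ the set $Z_k$ consists of the sums $\sum_{j\le k}\lambda_ja_j$ with $a_j\in A^*$, $\lambda_j\ge0$, and $\sum\lambda_j^q=k$. Put $W_k:=|Z_k|/k^n$. Then
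\begin{equation}\label{eq:VW}
V_k=W_k\quad(p=1),\qquad V_k=W_k-k^{-n/p}|H_k|\quad(p>1).
\end{equation}
Repeating each summand $r$ times shows that $k^{-1/p}A^{\oplus_pk}\subset(rk)^{-1/p}A^{\oplus_p(rk)}$. Hence
\begin{equation}\label{eq:multiple}
V_k\le V_{rk},\qquad r=1,2,\dots.
\end{equation}

By approximating $K$ from inside by a polytope and triangulating, we can cover all but an arbitrarily small volume of $K$ by finitely many nonoverlapping simplices with vertices in $Z_1$. For $p>1$, we may take them of the form $\conv(0,v_1,\dots,v_n)$ with $v_i\in A$. We call such a family an \emph{approximate triangulation}.

Let $\cN_d(t):=\{z\in\N^d:\|z\|_1=t\}$. This set has $\binom{t+d-1}{d-1}$ elements.

\begin{lemma}\label{lem:shadow}
Let $t\le t'$ and $\mathcal F\subset\cN_d(t)$. Let $\mathcal F'$ be the set of $z'\in\cN_d(t')$ such that $z'\ge z$ for some $z\in\mathcal F$. Then
\[
\frac{\#\mathcal F'}{\#\cN_d(t')}\ge\frac{\#\mathcal F}{\#\cN_d(t)}.
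\]
\end{lemma}

\begin{proof}
It suffices to treat $t'=t+1$. Give the pair $(z,z+e_i)$ the weight $z_i+1$. The pairs starting at a given $z$ have total weight $t+d$, and those ending at a given $z'$ have total weight $t+1$. Hence $(t+1)\#\mathcal F'\ge(t+d)\#\mathcal F$, which is the claim.
\end{proof}

For probability vectors $r$ and $\mu$, let $D_q(r\|\mu):=\frac1{q-1}\log\sum_jr_j^q\mu_j^{1-q}$ be the R\'enyi divergence, extended by continuity to $q=1$ and $q=\infty$. It is nondecreasing in $q$, and Pinsker's inequality gives $D_1(r\|\mu)\ge\frac12\|r-\mu\|_1^2$; see \cite{EH}.

\begin{lemma}\label{lem:blocks}
Let $1\le p<\infty$. Split the coordinates of $\R^n$ into blocks of sizes $d_1,\dots,d_m$. Let $Q_j$ be the set of points of $\Delta$ supported on the $j$th block, and let $A=\bigcup_jQ_j$. Then $K=\Delta$ and
\[
\frac{V_k}{|K|}=\E\exp\Big(-\frac np\min_{\mu\in k^{-1}\cN_m(k)}D_q(r\|\mu)\Big).
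\]
Here $r_j$ is the sum of the coordinates in the $j$th block of a uniform random point of the facet $\{x\in\Delta:\|x\|_1=1\}$.
\end{lemma}

\begin{proof}
By H\"older's inequality and convexity, $k_j$ summands from $Q_j$ whose coefficients have $\ell_q$-norm $s_j$ fill out $s_jk_j^{1/p}Q_j$. So a point $x\ge0$ with block sums $r_j$ lies in $k^{-1/p}A^{\oplus_pk}$ if and only if $\|(r_j\mu_j^{-1/p})_j\|_q\le1$ for some $\mu\in k^{-1}\cN_m(k)$. On the facet, this norm equals $\exp(D_q(r\|\mu)/p)$. Finally, the relative volume of a starshaped subset of $\Delta$ is the mean, over the facet, of the $n$th power of its radial function.
\end{proof}

\section{A Brunn--Minkowski inequality modulo a lattice}

In this section $T\ge1$ is an integer, and
\[
T':=2T+1,\qquad \varepsilon:=\frac1{7T}.
\]
We call a probability measure on a cube \emph{flat} if it has a positive Borel density $\varphi$ such that $\varphi(x)\le(1+\varepsilon)\varphi(y)$ whenever $x$ and $y$ differ in only one coordinate. The marginal of the first coordinate under a flat measure is flat. So is the conditional law of the other coordinates given the first.

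\subsection{Intervals and cubes}

\begin{lemma}\label{lem:interval}
Let $P_1,P_2$ be flat measures on $[0,T)$, and let $P'$ be a flat measure on $[0,T')$. Let $I_1,I_2\subset[0,T)$ be nonempty Borel sets, and let $J\subset[0,T')$ be a Borel set containing $(I_1+I_2+\N)\cap[0,T')$. Then
\[
P'(J)\ge\tfrac12\big(P_1(I_1)+P_2(I_2)\big).
\]
\end{lemma}

\begin{proof}
By inner regularity, we may assume that $I_1$ and $I_2$ are compact. Put $\alpha:=(|I_1|+|I_2|)/(2T)$ and $\omega(s):=\min\{s,1-s\}$.

The set $J\cap[0,2T)$ contains $I_1+I_2$, so its measure is at least $2T\alpha$. The set $J\cap[2T,2T+1)$ contains an integer translate of every point of $I_1+I_2$. The image of $I_j$ in $\R/\Z$ has measure at least $|I_j|/T$. By Fact \ref{fact:raikov},
\[
|J\cap[2T,2T+1)|\ge\min\{1,2\alpha\}=\alpha+\omega(\alpha).
\]
Therefore
\[
\frac{|J|}{T'}\ge\beta:=\alpha+\frac{\omega(\alpha)}{T'}.
\]

On an interval, the density of a flat measure relative to the uniform one lies in $[1-\varepsilon,1+\varepsilon]$. Applying this to a set and to its complement, we see that a set of relative length $s$ has measure within $\varepsilon\omega(s)$ of $s$. Since $\omega$ is concave,
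\[
\tfrac12\big(P_1(I_1)+P_2(I_2)\big)\le\alpha+\varepsilon\omega(\alpha).
\]
The function $s-\varepsilon\omega(s)$ is increasing, and $\omega(\beta)\le\frac43\omega(\alpha)$ because $T'\ge3$. Hence
\[
P'(J)\ge\beta-\varepsilon\omega(\beta)\ge\alpha+\Big(\frac1{T'}-\frac43\varepsilon\Big)\omega(\alpha)\ge\alpha+\varepsilon\omega(\alpha),
\]
where the last step uses $1/T'\ge1/(3T)=\frac73\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $P_1,P_2$ be flat measures on $[0,T)^n$, and let $P'$ be a flat measure on $[0,T')^n$. If $E_1,E_2\subset[0,T)^n$ and $F\subset[0,T')^n$ are Borel sets with $F\supset(E_1+E_2+\N^n)\cap[0,T')^n$, then
\[
P'(F)\ge\sqrt{P_1(E_1)P_2(E_2)}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Let $f_j(s)$ be the conditional $P_j$-probability of $E_j$ given that the first coordinate equals $s$. Define $h(s)$ in the same way from $P'$ and $F$. The induction hypothesis gives
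\[
h(s)\ge\sqrt{f_1(s_1)f_2(s_2)}\qquad\text{whenever }s-s_1-s_2\in\N.
\]
We may assume that $M_j:=\sup f_j>0$. For $0<t<1$, apply Lemma \ref{lem:interval} to the three marginals and to the sets $I_j=\{f_j>tM_j\}$ and $J=\{h>t\sqrt{M_1M_2}\}$. Integration in $t$ gives
\[
\frac{P'(F)}{\sqrt{M_1M_2}}\ge\frac12\Big(\frac{P_1(E_1)}{M_1}+\frac{P_2(E_2)}{M_2}\Big)\ge\sqrt{\frac{P_1(E_1)P_2(E_2)}{M_1M_2}}.\qedhere
\]
\end{proof}

\subsection{Simplices}
Let $\Sigma_k:=\{x\in\R_+^{n+1}:\|x\|_1=k\}$, and let $\sigma_k$ be the uniform probability measure on $\Sigma_k$.

\begin{prop}\label{prop:simplex}
Let $k$ and $l$ be integers with $k\ge8T^2n$ and $l\ge(2T+1)(k/T+n)$. For every compact set $U\subset\Sigma_k$, the set $F:=\Sigma_l\cap(U+U+\N^{n+1})$ satisfies
\[
\sigma_l(F)\ge\sigma_k(U).
\]
\end{prop}

\begin{proof}
Write $\cN(t):=\cN_{n+1}(t)$ and $N:=\lfloor k/T\rfloor\ge8Tn$. We cut $\Sigma_k$ into cells of side $T$ and $\Sigma_l$ into cells of side $T'$, and compare both with the discrete simplex $\cN(N)$.

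\emph{Step 1: the laws of the remainders.}
Let $x$ have law $\sigma_k$, and write $x=Tz+u$ with $z\in\N^{n+1}$ and $u\in[0,T)^{n+1}$. Let $P$ be the law of $u$. Fix any index $i_0$. The coordinates $(u_i)_{i\ne i_0}$ determine $u_{i_0}$, and they determine
\[
\|z\|_1=t(u):=\Big\lfloor\frac1T\Big(k-\sum_{i\ne i_0}u_i\Big)\Big\rfloor,\qquad 7Tn\le N-n\le t(u)\le N.
\]
Given $u$, the vector $z$ is uniform on $\cN(t(u))$. Thus, in the coordinates $(u_i)_{i\ne i_0}\in[0,T)^n$, the measure $P$ has density proportional to $\binom{t(u)+n}{n}$. Changing one coordinate changes $t(u)$ by at most $1$. It therefore changes the density by a factor of at most $1+n/(7Tn)=1+\varepsilon$. So $P$ is flat, for every choice of $i_0$.

Likewise, let $y$ have law $\sigma_l$, write $y=T'z'+u'$ with $u'\in[0,T')^{n+1}$, and let $P'$ be the law of $u'$. Given $u'$, the vector $z'$ is uniform on $\cN(t'(u'))$, where
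\[
t'(u')\ge\lfloor l/T'-n\rfloor\ge N.
\]
The same argument shows that $P'$ is flat, for every choice of $i_0$.

\emph{Step 2: passing to $\cN(N)$.}
For $\zeta\in\cN(N)$, define the Borel sets
\begin{align*}
U_\zeta&:=\{u:\ Tz+u\in U\text{ for some }z\in\cN(t(u))\text{ with }z\le\zeta\},\\
F_\zeta&:=\{u':\ T'z'+u'\in F\text{ for all }z'\in\cN(t'(u'))\text{ with }z'\ge\zeta\}.
\end{align*}
For fixed $u$, apply Lemma \ref{lem:shadow} to $\{z:Tz+u\in U\}$ and the levels $t(u)\le N$. For fixed $u'$, apply it to $\{\zeta:u'\in F_\zeta\}$ and the levels $N\le t'(u')$. Integrating in $u$ and $u'$, we obtain
\begin{equation}\label{eq:zeta}
\sigma_k(U)\le\E_\zeta P(U_\zeta),\qquad \E_\zeta P'(F_\zeta)\le\sigma_l(F),
\end{equation}
where $\zeta$ is uniform on $\cN(N)$.

\emph{Step 3: a fixed $\zeta$.}
Since $N\ge2T(n+1)$, we can choose $i_0$ with $\zeta_{i_0}\ge2T$. Suppose that $u^{(1)},u^{(2)}\in U_\zeta$, and that $u'$ satisfies
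\[
u'_i-u^{(1)}_i-u^{(2)}_i\in\N\qquad\text{for all }i\ne i_0.
\]
We claim that $u'\in F_\zeta$. Choose $x^{(j)}=Tz^{(j)}+u^{(j)}\in U$ with $z^{(j)}\le\zeta$, and let $y=T'z'+u'\in\Sigma_l$ with $z'\ge\zeta$. Put $w:=y-x^{(1)}-x^{(2)}$.

For $i\ne i_0$, we have $w_i\in\N$, because $T'z'_i\ge T(z^{(1)}_i+z^{(2)}_i)$. The coordinates of $w$ add up to $l-2k$, so $w_{i_0}$ is also an integer. It is positive, since
\[
y_{i_0}\ge(2T+1)\zeta_{i_0}\ge2T(\zeta_{i_0}+1)>x^{(1)}_{i_0}+x^{(2)}_{i_0}.
\]
Hence $y\in F$, which proves the claim.

Lemma \ref{lem:cube}, applied in the coordinates $i\ne i_0$, now gives $P'(F_\zeta)\ge P(U_\zeta)$. Together with \eqref{eq:zeta}, this proves the proposition.
\end{proof}

\section{Eventual monotonicity of volumes}

\subsection{The linear range}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
First let $T,k,l$ be as in Proposition \ref{prop:simplex}. Let $S=\conv(v_0,\dots,v_n)$ be a simplex of an approximate triangulation. For every $t>0$, the linear map $L:x\mapsto\sum x_iv_i$ sends $\Sigma_t$ affinely onto $tS$.

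Put $U:=\Sigma_k\cap L^{-1}(Z_k)$, and let $F$ be as in the proposition. Each point of $L(F)$ is the sum of two points of $Z_k$ and $l-2k$ points of $Z_1$. By \eqref{eq:super}, $L(F)\subset Z_l\cap lS$. Therefore
\[
l^{-n}|Z_l\cap lS|\ge k^{-n}|Z_k\cap kS|.
\]
Summing over $S$ and letting the uncovered volume tend to $0$, we get $W_l\ge W_k$. Since $l\ge k\ge n+1$, it follows from \eqref{eq:VW} and Fact \ref{fact:hole} that $V_l\ge V_k$.

Now let $k\ge1$ and $l\ge3k+27n$. Let $k'$ be the least multiple of $k$ with $k'\ge8n$. Then $k'<k+8n$, so $l\ge3(k'+n)$. The case $T=1$ and \eqref{eq:multiple} give $V_l\ge V_{k'}\ge V_k$.

Finally, if $k\ge8n$, take $T=\lfloor\sqrt{k/(8n)}\rfloor\ge\frac12\sqrt{k/(8n)}$. Then
\[
(2T+1)\Big(\frac kT+n\Big)\le2k+\frac kT+3Tn\le2k+\Big(2\sqrt8+\frac3{\sqrt8}\Big)\sqrt{nk}\le2k+7\sqrt{nk}.\qedhere
\]
\end{proof}

\subsection{Consecutive terms}
For $k\ge n$, put
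\[
\theta_{n,k}:=\frac{k^n}{(k-n+2)(k+1)^{n-1}}.
\]

\begin{proof}[Proof of Theorem \ref{thm:consecutive}]
Take a simplex of an approximate triangulation. After a linear change of variables, it is $\Delta$, and $B\subset Z_1$. Write $y\in(k+1)\Delta$ as $z+u$, with $z\in\N^n$ and $u\in[0,1)^n$.

If $\|z\|_1+n\le k+1$, then $y\in B^{\oplus_1(k+1)}\subset Z_{k+1}$. So we only need to consider $\|z\|_1=t+1\ge k-n+2$. Fix such a $t$ and fix $u$. Apply Lemma \ref{lem:shadow} to $\{z\in\cN_n(t):z+u\in Z_k\}$ and take complements. Since $Z_k+e_i\subset Z_{k+1}$, we get
\[
\#\{z\in\cN_n(t+1):z+u\notin Z_{k+1}\}\le\frac{t+n}{t+1}\,\#\{z\in\cN_n(t):z+u\notin Z_k\}.
\]
The fraction is at most $(k+1)/(k-n+2)$. We sum over $t$, integrate over those $u$ with $t+\|u\|_1\le k$, and then sum over the simplices. This gives
\[
|K|-W_{k+1}\le\theta_{n,k}(|K|-W_k).
\]
By \eqref{eq:VW} and Fact \ref{fact:hole},
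\[
|K|-V_{k+1}\le\max\Big\{\theta_{n,k},\Big(\frac k{k+1}\Big)^{n/p}\Big\}(|K|-V_k).
\]

It remains to check that $\theta_{n,k}<1$. This is clear for $n=2$. For $n\ge3$, put $b=\binom{n-1}2$, so that $k\ge\binom n2-1=b+n-2$. By the binomial theorem,
\[
\frac1{\theta_{n,k}}\ge\Big(1-\frac{n-2}k\Big)\Big(1+\frac{n-1}k+\frac b{k^2}\Big)=1+\frac{k(k-b)-b(n-2)}{k^3}>1.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:limit}
The two proofs above estimate $W_k$ using only \eqref{eq:super} and, in the second proof, the fact that $Z_1$ is starshaped. These properties alone cannot give more. Let $n\le k<(n-2)^2/2$. For $j\ge k$, define
\[
G_j:=\bigcup_{z\in\cN_n(j-n+1)}\Big\{y\in j\Delta:\ \sum_i\Big(z_i+1-\frac1n-y_i\Big)_+<\frac1{2n}\Big\}.
\]
In the piece indexed by $z$, we have $z_i<y_i<z_i+1-\frac1{2n}$ for all $i$. So $G_j$ is a disjoint union of $\binom j{n-1}$ translates of a fixed set, and it misses $B^{\oplus_1j}$.

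Suppose that $y\in G_{j+1}$ and $x=y-te_i\in j\Delta$ with $0\le t\le1$. Then $t>1-\frac1{2n}$, which forces $z_i\ge1$, and so $x\in G_j$. Consequently, the family
\[
Z_j=B^{\oplus_1j}\ \ (j<k),\qquad Z_j=j\Delta\setminus G_j\ \ (k\le j<2k),\qquad Z_j=j\Delta\ \ (j\ge2k)
\]
satisfies \eqref{eq:super}. For $k\le j\le2k-2$, it has $|\Delta|-W_{j+1}=\theta_{n,j}(|\Delta|-W_j)$. Moreover,
\[
\log\theta_{n,j}\ge\frac{(n-2)^2}{2j^2}-\frac1j.
\]
Hence $W_{k+1}<W_k$, and also $W_{2k-1}<W_k$ if $k\le(n-2)^2/4$. This family is not given by the iterated sums of one set, so it does not disprove the conjecture of the introduction.
\end{remark}

\subsection{A counterexample in the linear range}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $R$ is an integer. Put $\eta:=1/(9(R+1))$, and fix an integer $d\ge1/\eta$ so large that
\begin{equation}\label{eq:d}
4e^{-d\eta^2/4}<(e(d+2))^{-2}.
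\end{equation}
For $n\ge d^2$, let $m:=\lfloor n/d\rfloor$ and write $n=d_1+\dots+d_m$ with $d_j\in\{d,d+1\}$. Let $A$ and $r$ be as in Lemma \ref{lem:blocks}. We take
\[
k:=m\ge\frac n{2d},\qquad l:=Rm+\lfloor m/2\rfloor.
\]

We first show that
\begin{equation}\label{eq:Vm}
V_m/|K|\ge(e(d+2))^{-2m/p}.
\end{equation}
Suppose that $p\le2$. The $m$th average contains $\frac1m(Q_1+\dots+Q_m)$, whose relative volume is $n!/(m^n\prod_jd_j!)$. As the $d_j$ are balanced, this is the largest of $\binom{n+m-1}{m-1}\le(e(d+2))^m$ multinomial probabilities that add up to $1$. This gives \eqref{eq:Vm}.

Suppose that $p\ge2$. Take $\mu$ uniform in Lemma \ref{lem:blocks} and use $D_q\le D_2=\log(m\sum r_j^2)$. We have $\E r_j^2=d_j(d_j+1)/(n(n+1))$, so Jensen's inequality gives
\[
V_m/|K|\ge\Big(m\,\E\sum_jr_j^2\Big)^{-n/p}\ge(1+2/d)^{-n/p}\ge e^{-4m/p}.
\]
This also implies \eqref{eq:Vm}.

Next we bound $V_l$. The number $l/m$ is at distance at least $1/3$ from $\Z$. So every $\mu\in l^{-1}\cN_m(l)$ is at $\ell_1$-distance at least $m/(3l)\ge3\eta$ from the uniform vector. The vector $\bar r:=(d_j/n)_j$ is within $1/d\le\eta$ of the uniform vector. Thus $\|\mu-\bar r\|_1\ge2\eta$, and Pinsker's inequality gives
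\[
\min_\mu D_1(r\|\mu)\ge\eta^2/2\qquad\text{whenever }\|r-\bar r\|_1\le\eta.
\]

If $\|r-\bar r\|_1>\eta$, then $\sum_{j\in J}(r_j-\bar r_j)>\eta/2$ for some nonempty proper subset $J$ of $\{1,\dots,m\}$. Put $a:=\sum_{j\in J}d_j$. The sum $\sum_{j\in J}r_j$ is distributed as the $a$th smallest of $n-1$ independent uniform points of $[0,1]$. It exceeds $a/n+\eta/2$ only if at most $a-1$ of these points lie below that value. By Hoeffding's inequality, this has probability at most $e^{-(n-1)\eta^2/2}$.

Now use $D_q\ge D_1$, Jensen's inequality, and a union bound over $J$. Since $n-1\ge dm/2$, we obtain
\[
\frac{V_l}{|K|}\le\Big(\E e^{-n\min_\mu D_1(r\|\mu)}\Big)^{1/p}\le\Big(2^{m+1}e^{-(n-1)\eta^2/2}\Big)^{1/p}\le\big(4e^{-d\eta^2/4}\big)^{m/p}.
\]
By \eqref{eq:d} and \eqref{eq:Vm}, $V_l<V_m$.
\end{proof}

\section{Rate of convergence}

Fix $1<p<\infty$. In this section, $C$ denotes constants that depend only on $p$. For $x\ge0$ and integers $m\ge1$, set
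\[
\phi(x,m):=\frac{x^qm^{1-q}}q+\frac mp-x\ge0,\qquad\psi(x):=\min_{m\ge1}\phi(x,m).
\]
We have $\phi(x,m)=mY(x/m)$ with $Y(s)=(s^q-1)/q-(s-1)$. Taylor's formula at $s=1$ gives
\begin{equation}\label{eq:taylor}
\Big|\phi(x,m)-\frac{q-1}2\,\frac{(x-m)^2}x\Big|\le C\,\frac{|x-m|^3}{x^2}\qquad\text{for }\frac x2\le m\le2x.
\end{equation}
The function $m\mapsto\phi(x,m)$ is convex, with its real minimum at $m=x$. So $\psi(x)$ is attained at an integer within distance $1$ of $x$. Hence $\psi$ is bounded on $[0,1]$, and for $x\ge1$ it differs from $\frac{q-1}{2x}\operatorname{dist}(x,\Z)^2$ by at most $Cx^{-2}$. The mean value of $\operatorname{dist}(x,\Z)^2$ is $1/12$, and $q-1=1/(p-1)$. Therefore
\begin{equation}\label{eq:psi}
\psi(x)\le\frac C{1+x},\qquad\Big|\int_0^s\psi(x)\,dx-\frac{\log s}{24(p-1)}\Big|\le C\quad\text{for }s\ge1.
\end{equation}

For $x\in(0,\infty)^n$ with $\|x\|_1=k$, define
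\[
\Phi(x):=\min\Big\{\sum_i\phi(x_i,m_i):\ m\in\cN_n(k),\ m_i\ge1\text{ for all }i\Big\}.
\]
The next lemma shows that the constraint $\|m\|_1=k$ costs little.

\begin{lemma}\label{lem:round}
If $k\ge12n$, then $0\le\Phi(x)-\sum_i\psi(x_i)\le Cn^2/k$.
\end{lemma}

\begin{proof}
The lower bound is clear. For the upper bound, start with integers $m_i$ that attain $\psi(x_i)$. Their sum differs from $k$ by at most $n$.

Let $I:=\{i:x_i\ge k/(2n)\}$, so that $\sum_{i\in I}x_i\ge k/2$. The numbers $b_i:=\lceil2nx_i/k\rceil$, $i\in I$, add up to at least $n$. We can therefore make the total equal to $k$ by changing each $m_i$ with $i\in I$ by at most $b_i$. After this change,
\[
|m_i-x_i|\le1+b_i\le\frac{6nx_i}k\le\frac{x_i}2,\qquad i\in I.
\]
By \eqref{eq:taylor}, $\phi(x_i,m_i)\le Cn^2x_i/k^2$ for $i\in I$. Summing over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
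By \eqref{eq:VW} and Fact \ref{fact:hole}, $R_k=|K|-W_k\ge0$. Let
\[
\delta_k:=1-\frac{|k^{-1/p}B^{\oplus_pk}|}{|\Delta|}.
\]
Each simplex of an approximate triangulation is a linear image of $\Delta$, and $A^*$ contains the corresponding image of $B$. Hence $R_k\le\delta_k|K|$. Equality holds for the two sets in the statement, since for them $A^*=B$.

Apply Lemma \ref{lem:blocks} with blocks of size $1$, and put $x=kr$. For $m\in\cN_n(k)$ with all $m_i\ge1$, we have $\sum_ix_i^qm_i^{1-q}=k+q\sum_i\phi(x_i,m_i)$. Therefore
\begin{equation}\label{eq:delta}
\delta_k=\E\Big[1-\Big(1+\frac{q\Phi(x)}k\Big)^{-n/q}\Big]\le\frac nk\,\E\Phi(x).
\end{equation}
Each $x_i$ has density $\frac{n-1}k(1-s/k)^{n-2}$ on $[0,k]$. Splitting the integral at $k/n$ and using \eqref{eq:psi}, we find
\[
\E\psi(x_i)\le\frac{n-1}k\int_0^{k/n}\psi(s)\,ds+\frac{Cn}k\le\frac{n-1}{24(p-1)k}\Big(\log\frac kn+C\Big).
\]
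With Lemma \ref{lem:round} and \eqref{eq:delta}, this gives $\delta_k\le\gamma(\log(k/n)+C_p)/k^2$.

To prove sharpness, fix $n$ and let $k\to\infty$. Since $(1-s/k)^{n-2}\ge1-ns/k$, we get from \eqref{eq:psi} that
\[
\E\psi(x_i)\ge\frac{n-1}k\int_0^k\psi(s)\Big(1-\frac{ns}k\Big)ds\ge\frac{(n-1)\log k}{24(p-1)k}-O\Big(\frac1k\Big).
\]
By Lemma \ref{lem:round}, $\Phi\ge\sum_i\psi(x_i)$, and $\Phi$ is bounded uniformly in $k$. So the identity in \eqref{eq:delta} gives
\[
\delta_k=\Big(1+O\Big(\frac1k\Big)\Big)\frac nk\,\E\Phi(x)\ge\gamma\,\frac{\log k}{k^2}-O(k^{-2}).\qedhere
\]
\end{proof}

\end{document}
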